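\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bZ{{\mathbb Z}}
\def\del{{\partial}}

\begin{document}

\title{Positive links and flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.} We extend Tait's flyping conjecture to a class of positive link diagrams that need not alternate. The class is defined by a connectivity condition on the Seifert graph. We show that each rigid Murasugi summand of such a diagram determines a canonical handlebody in the link exterior. Regluing these handlebodies by an involution turns the link into an alternating link. Definite surfaces enter in the proof that the handlebodies are canonical.

\medskip

\noindent {\bf MSC classes:} 05C10, 57K10, 57K30

\section{Introduction.}

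\begin{center}
{\em When do two positive diagrams depict the same link?}
\end{center}

For alternating diagrams, the corresponding question has a complete answer. Menasco and Thistlethwaite proved Tait's conjecture that two prime alternating diagrams of a link differ by flypes \cite{mt}. Greene and Howie later characterized alternating links by their spanning surfaces \cite{greene,howie}, and Kindred built on this work to give a geometric proof of the flyping theorem \cite{kindred}.

Positive diagrams are more flexible. The braid relation preserves positivity and is not a flype, and the knot $7_4$ has prime positive diagrams with seven and with eight crossings. We show that this flexibility disappears under a condition that can be read from the diagram.

To state it, let $D$ be a connected, oriented diagram on a sphere $P \subset S^3$. A Seifert circle is {\em separating} if crossings attach to both of its sides. The separating circles cut $P$ into domains $P_1,\dots,P_n$, whose adjacency graph is a tree. The crossings in $P_i$ and the Seifert circles that meet $P_i$ form a diagram $D_i$, a {\em summand} of $D$. Its Seifert graph $G_i$ is a plane bipartite graph. We call $D$ {\em homogeneous} if the crossings within each summand have a single sign, so that each summand is a special alternating diagram. This is slightly stronger than Cromwell's condition \cite{cromwell}, and it holds for every positive diagram.

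A summand is {\em fibered} if its Seifert graph has two vertices, so that it is the standard diagram of a $(2,m)$ torus link. It is {\em rigid} if its Seifert graph is simple, is 2-connected, is not a cycle, and stays connected when the two ends of any edge are deleted. A homogeneous diagram is {\em tame} if every summand is rigid or fibered. It is {\em admissible} if, in addition, any two fibered summands lie an even distance apart in the tree of domains.

\begin{thm}
\label{t: flype}
Two prime, admissible, positive diagrams represent the same oriented link if and only if they are related by flypes.
\end{thm}

\noindent
Here a diagram is prime if it is connected and reduced and every circle that meets it in two points bounds a disk without crossings.

Admissible diagrams are plentiful. Any summand whose Seifert graph is simple and 3-connected is rigid. For another source, take a prime positive braid closure in which every generator occurs at least three times, and replace each crossing by a row of three positive crossings between oppositely oriented strands. Every summand of the result is rigid. A positive diagram with more than one summand never alternates.

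Theorem \ref{t: flype} rests on the fact that changing all of the crossings in a rigid summand is an operation on the link, and not merely on the diagram.

\begin{thm}
\label{t: summands}
Let $D$ and $D'$ be tame diagrams of the same oriented link. There is a bijection between their rigid summands with the following properties.
\begin{enumerate}
\item Corresponding summands represent the same oriented link.
\item Choose any set of rigid summands of $D$. Change all of the crossings in these summands and in the corresponding summands of $D'$. The two resulting diagrams represent the same oriented link.
\end{enumerate}
\end{thm}

It also yields versions of Tait's other conjectures, with no restriction on the signs of the summands.

\begin{cor}
\label{c: tait}
Let $D$ and $D'$ be prime homogeneous diagrams of the same oriented link, and suppose that all of their summands are rigid. Then they have the same crossing number and writhe, and their underlying projections are related by flypes.
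\end{cor}

These results fall short of a classification of all positive diagrams. Both diagrams in Theorem \ref{t: flype} must be admissible, and we do not claim that an admissible diagram minimizes the crossing number among all diagrams. Nor do we obtain an intrinsic characterization of positive links comparable to those of \cite{greene,howie}.

Several of the ingredients have precedents. Quach Hongler and Weber proved that the special summands of an {\em alternating} link are invariants, by means of the flyping theorem \cite{qw}. Agol and Zhang proved in great generality that the guts of a maximal family of disjoint norm-minimizing surfaces depend only on the homology class \cite{az}. Section \ref{s: invariance} gives a direct proof of the case of their principle that we need, using the double curve sums of Scharlemann and Thompson \cite{st}. The uniqueness of Seifert surfaces behind Proposition \ref{p: simple}(3) follows from work of Hirasawa--Sakuma and Banks \cite{hs,banks}; we deduce it from definiteness. The analysis of annuli in the same Proposition follows the method of Lackenby and Futer--Kalfagianni--Purcell \cite{lackenby,fkp}. What is new is the regluing operation, and its use to transfer the classification of alternating links to non-alternating ones.

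\noindent
{\bf Organization.}
Section \ref{s: cores} associates a handlebody, its core, with each summand, and it describes the effect of regluing a core. Section \ref{s: rigid} shows that the core of a rigid summand cannot be decomposed further. Section \ref{s: invariance} shows that these cores are canonical and deduces Theorem \ref{t: summands}. Section \ref{s: flype} proves Theorem \ref{t: flype} and Corollary \ref{c: tait}.

\noindent
{\bf Convention.}
Links are oriented, and Seifert surfaces have no closed components. The boundary of a sutured manifold is $R_- \cup \gamma \cup R_+$, where $\gamma$ is a union of annuli, the {\em sutures}. A {\em product} is a sutured manifold $W \times I$ with $\gamma = \del W \times I$. A {\em product annulus} is an incompressible annulus with one boundary component in each of $R_-$ and $R_+$. A {\em product disk} is a disk that crosses $\gamma$ exactly twice. We use Waldhausen's description of incompressible surfaces in products, and of homeomorphisms of products, without further comment \cite[Section 3]{waldhausen}.

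\section{Summands and their cores.}
\label{s: cores}

Let $D$ be a connected homogeneous diagram of a link $L$, and let $E$ denote the exterior of $L$. By work of Murasugi and Cromwell, the Alexander polynomial of $L$ is nonzero, and Seifert's algorithm applied to $D$ gives a surface of minimum genus \cite{murasugi60,cromwell}. In particular, $E$ is irreducible and every Seifert surface for $L$ is connected.

We take $P$ to be a round sphere and let $\rho$ denote reflection in $P$. Arrange that the separating circles are round and that $L$ lies in $P$ away from its crossings. For each separating circle $\sigma$, let $Q_\sigma$ be the round sphere that meets $P$ orthogonally along $\sigma$. These spheres cut $S^3$ into chambers $C_1,\dots,C_n$, with $C_i \cap P = P_i$.

Divide each $\sigma$ into arcs so that all of the crossings along a given arc attach from the same side, and so that consecutive arcs use opposite sides. Push $L$ slightly off each arc toward its crossings, sweeping out a thin strip. Let $F^\circ$ be the union of these strips, the twisted bands at the crossings, and the disks in $P$ bounded by the non-separating circles. Put $F_i^\circ = F^\circ \cap C_i$.

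Adding to $F^\circ$ one hemisphere of each $Q_\sigma$ produces a minimum genus Seifert surface for $L$. The two hemispheres of $Q_\sigma$ induce the same orientation on $\sigma$, so one of them is co-oriented into each of the two adjacent chambers. Adding to $F_i^\circ$ one hemisphere of each sphere in $\del C_i$ produces a copy of the Seifert surface $F_i$ of $D_i$.

The {\em core} $H_i$ of $D_i$ is the complement in $C_i$ of a thin neighborhood of $F_i^\circ$. The closure of $S^3 \setminus H_i$ consists of this neighborhood and the balls complementary to $C_i$. Each ball is a product $D^2 \times I$ whose fibers are reversed by $\rho$. Hence the closure of $S^3 \setminus H_i$ is a product $F_i \times I$, and $H_i$ is a copy of the sutured exterior of $F_i$. In particular, the sutures of $H_i$ form the link represented by $D_i$. After shrinking them slightly, the cores are disjoint and lie in the interior of $E$.

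More generally, suppose that $H \subset S^3 \setminus L$ is a sutured manifold whose complement has closure a product $F \times I$ with the same sutures. The map $(x,t) \mapsto (x,1-t)$ restricts to an involution $\iota$ of $\del H$. To {\em reflect} $H$ is to cut it out and glue it back by $\iota$. We orient the result by the part outside of $H$. The product structure on $F \times I$ is unique up to isotopy. Therefore the resulting pair of a 3-manifold and a link depends only on the isotopy class of the sutured manifold $H$ in $S^3 \setminus L$. The same holds for a family of disjoint such submanifolds.

\begin{lem}
\label{l: reflect}
Reflecting $H_i$ yields $S^3$ and the link whose diagram is obtained from $D$ by changing every crossing of $D_i$.
\end{lem}

\begin{proof}
Changing these crossings replaces $L \cap C_i$ by its image under $\rho$. The new pair is therefore obtained by cutting out $(C_i, L \cap C_i)$ and gluing it back by $\rho|\del C_i$.

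Let $\nu$ be the neighborhood of $F_i^\circ$ in $C_i$. It is an $I$-bundle whose middle surface contains $L \cap C_i$. Reversing the fibers is a homeomorphism of $\nu$ that fixes $L \cap C_i$ and agrees with $\rho$ on $\nu \cap \del C_i$. We use it to return $\nu$ to its original position. What remains is the regluing of $H_i$ by $\rho$ along $\del C_i$ and by the reversal of fibers along $\nu$. This gluing map is $\iota$.
\end{proof}

The next Lemma is a form of Gabai's description of the exterior of a Murasugi sum \cite{gabai}; see also \cite{op}.

\begin{lem}
\label{l: stack}
There are disjoint minimum genus Seifert surfaces $A_1,\dots,A_n = A_0$ that cut $E$ into sutured manifolds $N_1,\dots,N_n$, where $N_k$ has $R_- = A_{k-1}$ and $R_+ = A_k$. Each $N_k$ is the union of $H_k$ and a product $W_k \times I$, glued along the sutures of $H_k$. Every component of $W_k \times I$ meets both $H_k$ and $\del E$.
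\end{lem}

\begin{proof}
Let $\sigma$ lie between $P_i$ and $P_j$, where $i<j$. For $0 \le k \le n$, select the hemisphere of $Q_\sigma$ that is co-oriented into $C_j$ if $i \le k < j$, and select the other hemisphere otherwise. Let $A_k$ be the union of $F^\circ$ and the selected hemispheres. Then $A_{k-1}$ contains all of the hemispheres that point into $C_k$, and $A_k$ contains all of those that point out of it. Away from $\del C_k$ the two surfaces agree.

To make the surfaces disjoint, we stack them in the direction of the co-orientation, reading indices modulo $n$. Along $F_i^\circ$, use the order $A_i, A_{i+1},\dots,A_{i-1}$. Along a hemisphere that points from $C_i$ into $C_j$, use the order $A_i,\dots,A_{j-1}$. These orders match along the equators: the first part of the stack on $F_i^\circ$ continues into the hemisphere that points out of $C_i$, and the rest continues into the one that points in.

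The region between $A_{k-1}$ and $A_k$ contains $H_k$, and everywhere else these two surfaces are adjacent parallel sheets. Thus we may take $W_k$ to be the complement in $A_k$ of a slightly shrunken copy of $F_k$. Every component of $W_k$ meets both $\del F_k$ and $\del A_k$.
\end{proof}

If $D_k$ is fibered, then $F_k$ is a fiber surface, so $H_k$ and $N_k$ are products.

\section{Rigid summands.}
\label{s: rigid}

In this section, $D$ is a special alternating diagram with $c$ crossings whose Seifert graph $G$ is rigid. Its Seifert surface $F$ is the black chessboard surface. Let $S$ be the white one, and let $H$ be the sutured exterior of $F$. This manifold is irreducible, and $R_\pm$ are incompressible.

\begin{prop}
\label{p: simple}
The sutured manifold $H$ has the following properties.
\begin{enumerate}
\item Every product disk is parallel into a suture.
\item Every incompressible annulus with boundary in $R_- \cup R_+$ is parallel into $R_-$, parallel into $R_+$, or parallel to a suture.
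\item Every minimum genus Seifert surface for $\del F$ that lies in $H$ is parallel to $R_-$ or to $R_+$.
\end{enumerate}
\end{prop}

\noindent
We call such a sutured manifold {\em simple}. Since $b_1(F) \ge 2$, property (1) shows that $H$ is not a product.

We prepare for the proof with some notation. Every face of $G$ is bounded by a cycle of length at least four. Moreover:
\[
\text{if adjacent vertices $x$ and $y$ lie on a face $u$, then the edge $xy$ lies on $u$.} \tag{$*$}
\]
Otherwise $x$ and $y$ are not consecutive on $\del u$, since $G$ is simple. The edge $xy$ and a chord of $u$ then form a closed curve with vertices on both sides, so deleting $x$ and $y$ disconnects $G$.

The white regions of $D$ cut $H$ into an upper and a lower ball. The boundary of each ball contains a white face for each face of $G$ and a black face for each vertex of $G$. It also contains a suture arc for each edge $xy$, which separates the black faces $x$ and $y$. The two color classes of vertices give the black faces in $R_+$ and those in $R_-$.

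A white face $u$ is a polygon with a side for each edge of $\del u$ and a corner for each vertex of $\del u$. Its sides lie alternately in $R_+$ and $R_-$. Because $D$ alternates, we can orient $P$ so that the following holds for every $u$, with its boundary orientation. In the upper ball, the side $e$ abuts the black face of the initial vertex of $e$, and in the lower ball, it abuts the black face of the terminal vertex. In particular, an edge of $G$ gives a side in $R_+$ for one of its two faces and a side in $R_-$ for the other.

\begin{proof}[Proof of Proposition \ref{p: simple}]
Let $\Lambda$ be a product disk, or an annulus as in (2). Isotope it to meet the white faces in as few components as possible. There are no closed curves of intersection. No arc of $\del \Lambda$ in a black face has both ends on the same side of a white face, since an outermost such arc could be pushed across that side. A white face and a black face share at most one side. Hence no component of the intersection of $\Lambda$ with a ball is a bigon with one white side and one black side.

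\medskip
(1) Suppose that the disk $\Lambda$ meets the white faces. Some outermost subdisk crosses at most one suture, and it is not a bigon. It is therefore a triangle with sides in a white face $u$ and in two black faces $x$ and $y$, and it crosses the suture arc $xy$. By $(*)$, this suture arc has an end on $u$, and the triangle cuts off that end. Pushing the triangle across $u$ reduces the intersection.

Thus $\Lambda$ lies in one ball. Its boundary runs through two black faces. Since $G$ is simple, it crosses the same suture arc twice, and $\Lambda$ is parallel into that suture.

\medskip
(2) Suppose that the annulus $\Lambda$ is not parallel into $R_-$ or $R_+$. It is incompressible, so it meets the white faces. Since there are no bigons, the arcs of intersection are essential in $\Lambda$. They cut it into squares that lie alternately in the upper and lower balls.

No arc has both ends on the same side of a white face, for then $\Lambda$ would be boundary-compressible into $R_\pm$, and hence parallel into it. Thus each arc joins two distinct sides of a white face. Each square runs through two distinct black faces and two distinct white faces.

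Suppose first that some arc joins consecutive sides. The two black faces of a square containing it are then adjacent vertices of $G$. By $(*)$, the other white side of this square also joins consecutive sides, and the square encircles a suture arc. Continuing around $\Lambda$, we see that every square does so. Hence $\Lambda$ is parallel to a suture.

Suppose instead that no arc joins consecutive sides. Take an arc that joins the sides $e$ and $f$ of a face $u$. Let the upper square at this arc lead to the face $u'$, and let the lower square lead to $u''$. Then $u'$ contains the initial vertices of $e$ and $f$, while $u''$ contains their terminal vertices. These are two disjoint pairs of vertices that interleave on $\del u$.

Chords of $u$ and $u'$ form a closed curve through the first pair, and chords of $u$ and $u''$ form a closed curve through the second. These curves cross once in $u$, so they cross again, and therefore $u' = u''$. By $(*)$, the edges $e$ and $f$ lie on $u'$.

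This reasoning applies to every arc. Hence all of the arcs lie alternately in $u$ and $u'$, and every side that they meet is an edge common to $u$ and $u'$. The faces $u$ and $u'$ induce opposite orientations on a common edge. Follow the boundary component of $\Lambda$ that starts on $e$, beginning with the upper square. It next meets the side of $u'$ that has the same initial vertex as $e$ has in $u$. This is a common edge, so it is the edge that precedes $e$ on $\del u$. Passing through the lower square moves one more step backward along $\del u$, and so on. Thus every edge of $\del u$ lies on $u'$. This makes $G$ a cycle, a contradiction.

\medskip
(3) Let $C \subset H$ be a minimum genus Seifert surface, with boundary at the cores of the sutures. It is incompressible, so we may assume that it meets the white faces only in arcs. There are $c$ arcs, one ending at each of the $2c$ corners.

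The surfaces $F$ and $S$ are definite of opposite signs \cite[Proposition 4.1]{greene}. Since $C$ has the same Euler number and first Betti number as $F$, it is definite of the same sign as $F$ \cite[Proposition 3.1]{greene}. The boundaries of $C$ and $S$ meet minimally, and $C \cap S$ contains no closed curve. In this situation, the proof of \cite[Theorem 1.1]{greene} shows that $C$ and $S$ are the chessboard surfaces of an alternating diagram whose crossing arcs are the components of $C \cap S$.

The Gordon--Litherland pairing on a chessboard surface of an alternating diagram is the standard pairing on flows, up to a global sign (\cite[Theorem 1]{gl}; see \cite[Theorem 5.1]{greene}). Computing the pairing on $S$ from both diagrams gives
\[
\sum_{a \subset C \cap S} (z \cdot a)(z' \cdot a) = \sum_{a \subset F \cap S} (z \cdot a)(z' \cdot a)
\qquad \text{for all } z,z' \in H_1(S).
\]

For a vertex $v$ of $G$, let $z_v \subset S$ be the curve that runs around the black region $v$, oriented as its boundary. Suppose that $a$ is an arc of $C \cap S$ that joins the corners $x$ and $y$ of a white face, or that $a$ is the crossing arc of an edge $xy$. Then $z_v \cdot a = \pm(\delta_{vx} - \delta_{vy})$, with a sign independent of $v$. The displayed identity therefore says that $G$ has the same Laplacian as the graph with one edge $xy$ for each arc of $C \cap S$. The two graphs coincide. By $(*)$, each arc of $C \cap S$ is parallel to a side of its white face, and each edge of $G$ is used exactly once.

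In a given white face, the arcs match up all of the corners. Hence they are parallel to all of the sides in $R_+$, or to all of the sides in $R_-$. Two faces that share an edge make the same choice, for otherwise that edge would be used twice or not at all. Thus all of the faces make the same choice, say $R_+$. Since $C$ is incompressible, it meets each ball in disks, and these are parallel to the black faces in $R_+$. It follows that $C$ is parallel to $R_+$.
\end{proof}

\section{Invariance of the cores.}
\label{s: invariance}

Say that a sutured manifold $N$ {\em has core} $H$ if $H$ is simple and $N$ is the union of $H$ and a product $W \times I$, glued along the sutures of $H$, where $W$ has no disk or closed components. If $N$ is itself a product, we write $N = W \times I$ and say that it has empty core. By Lemma \ref{l: stack} and Proposition \ref{p: simple}, each region $N_k$ of a tame diagram has a core. It is $H_k$ if $D_k$ is rigid, and it is empty if $D_k$ is fibered.

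\begin{lem}
\label{l: vertical}
Suppose that $N$ has a core $H$, possibly empty.
\begin{enumerate}
\item Let $\Lambda$ be a disjoint union of incompressible annuli with boundary in $R_- \cup R_+$, none of them parallel into $R_-$ or $R_+$. Then $\Lambda$ is isotopic to a union of vertical annuli in $W \times I$.
\item Cut $N$ along a disjoint union of product annuli. If $H$ is nonempty, then one component of the result has a core isotopic in $N$ to $H$, and all of the others are products. If $H$ is empty, then all of the components are products.
\item The core of $N$ is unique up to isotopy.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V$ be the union of the sutures of $H$, and minimize $\Lambda \cap V$. Incompressibility of $V$, $\Lambda$ and $R_\pm$ removes the inessential circles and arcs.

If an annulus of $\Lambda$ meets $V$ in spanning arcs, then it meets $H$ in product disks. These are parallel into $V$, so they can be removed. If it meets $V$ in circles, then it meets $H$ in annuli with at least one boundary component on $V$. By Proposition \ref{p: simple}(2), these are parallel into $\del H$. Neither of $R_\pm(H)$ is an annulus, so each is parallel into a neighborhood of $V$ in $\del H$ and can be removed.

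Thus $\Lambda$ misses $V$. Any component in $H$ is parallel to a suture, and we push it into $W \times I$. There the annuli can be made vertical.

(2) Make the annuli vertical by (1). They then miss $H$, and they cut $W \times I$ into products.

(3) Let $H'$ be another core. Apply (2) to the sutures of $H'$. Since $H$ is not a product, it is isotopic into $H'$ with product complement. The sutures of $H$ are then product annuli in $H'$, so they are parallel to sutures of $H'$. Hence $H'$ is obtained from $H$ by adding a collar. In particular, a product has no nonempty core.
\end{proof}

\begin{lem}
\label{l: horizontal}
Let $N_k$ be a region of a tame diagram of $L$. Every minimum genus Seifert surface for $L$ that lies in $N_k$ is parallel to $R_-$ or to $R_+$.
\end{lem}

\begin{proof}
This is clear if $N_k$ is a product. Otherwise, isotope the surface $C$ to meet the sutures of $H_k$ in as few circles as possible. Then $C$ meets $W_k \times I$ in horizontal copies of components of $W_k$.

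Every component of $W_k \times I$ meets $\del E$, and $C$ has exactly one boundary circle on each component of $\del E$. So there is exactly one copy of each component of $W_k$. It follows that $C \cap H_k$ is a Seifert surface for $\del F_k$ with the same Euler characteristic as $F_k$. Now apply Proposition \ref{p: simple}(3).
\end{proof}

\begin{thm}
\label{t: cores}
Let $D$ and $D'$ be tame diagrams of $L$. There is an isotopy of $E$ that carries the cores of the rigid summands of $D$ onto the cores of the rigid summands of $D'$, as sutured manifolds.
\end{thm}

\begin{proof}
Let $\mathcal A$ and $\mathcal B$ be the families of Seifert surfaces that Lemma \ref{l: stack} provides for $D$ and $D'$. Their boundaries are parallel on $\del E$. Isotope them so that their boundaries are disjoint and their interiors meet transversely in as few circles as possible. Every circle of intersection is then essential in both surfaces. Moreover, no annulus cut from one family by the other is parallel into the other family.

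Lift both families to the infinite cyclic cover of $E$. We obtain surfaces $A_k$ and $B_l$, indexed in increasing order by $k,l \in \bZ$. Let $N_k$ be the region between $A_{k-1}$ and $A_k$, and let $N'_l$ be the region between $B_{l-1}$ and $B_l$. Write $A_k^{<l}$ and $A_k^{>l}$ for the parts of $A_k$ below and above $B_l$. Define
\[
C_{k,l} = A_{k-1}^{>l} \cup (B_l \cap N_k) \cup A_k^{<l}.
\]
For fixed $k$, a small perturbation makes these surfaces disjoint and properly embedded in $N_k$, in increasing order of $l$. Each is oriented and has one boundary circle on each suture of $N_k$. For $l \ll 0$ it is parallel to $A_{k-1}$, and for $l \gg 0$ it is parallel to $A_k$.

\medskip
\noindent
{\em Step 1. Each $C_{k,l}$ is a minimum genus Seifert surface for $L$.}

Let $\chi_0$ be the Euler characteristic of a minimum genus Seifert surface. The surface $C_{k,l}$ projects to an embedded surface in $E$, which consists of a Seifert surface and possibly some closed components. A closed component is assembled from pieces bounded by essential circles, so it has $\chi \le 0$. Therefore $\chi(C_{k,l}) \le \chi_0$. On the other hand,
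\[
\chi(C_{k,l}) - \chi_0 = \chi(B_l \cap N_k) + \chi(A_k^{<l}) - \chi(A_{k-1}^{<l}).
\]
Summing over $k$ with $l$ fixed gives $\chi(B_l) - \chi_0 = 0$. Hence every term vanishes. The Seifert surface has minimum genus, and each closed component is a torus assembled from annuli.

Suppose that $T$ is such a torus. The components of $T \cap B_l$ are incompressible annuli in $N_k$ that are not parallel into $R_\pm$. By Lemma \ref{l: vertical}(1), we may take them to be $\alpha_1 \times I,\dots,\alpha_r \times I$ for disjoint curves $\alpha_j \subset W$, where $W \times I$ is the product part of $N_k$.

The remaining annuli of $T$ lie in $R_+$ and $R_-$. They miss the core of $N_k$, because the surfaces $R_\pm$ of a nonempty core are connected, $\pi_1$-injective, and have non-cyclic fundamental group. So each of them projects to the closure of a component of $W \setminus \bigcup \alpha_j$. The annulus in $R_+$ attached to $\alpha_j \times I$ lies below $B_l$, and the one in $R_-$ lies above it. Their projections therefore lie on opposite sides of $\alpha_j$. The union of all the projections is then a closed surface in $W$, which is absurd. This completes Step 1.

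\medskip
\noindent
{\em Step 2. The regions of the two families match up.}

Let $Y_{k,l} \subset N_k$ be the sutured manifold between $C_{k,l-1}$ and $C_{k,l}$. If $N_k$ is a product, then so is every $Y_{k,l}$. Otherwise, Step 1 and Lemma \ref{l: horizontal} show that each $C_{k,l}$ is parallel to exactly one of $A_{k-1}$ and $A_k$. There is then a unique value of $l$ for which $Y_{k,l}$ is not a product, and for this value $Y_{k,l}$ is obtained from $N_k$ by removing collars of $R_\pm$.

Set $\Omega_{k,l} = N_k \cap N'_l$. It is a sutured manifold, possibly empty or disconnected. Its surface $R_-$ lies in $A_{k-1} \cup B_{l-1}$, and its surface $R_+$ lies in $A_k \cup B_l$. Before the perturbation, $C_{k,l-1}$ and $C_{k,l}$ agree away from $\Omega_{k,l}$. Hence $Y_{k,l}$ is obtained from $\Omega_{k,l}$ by attaching a product along product annuli.

By Lemma \ref{l: vertical}(2), $\Omega_{k,l}$ is a product whenever $Y_{k,l}$ is. When $Y_{k,l}$ is not a product, $\Omega_{k,l}$ has a nonempty core $K_{k,l}$, and this core is isotopic in $N_k$ to the core of $N_k$.

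The sutured manifold $\Omega_{k,l}$ is defined symmetrically in the two families, so everything above holds with their roles exchanged. By Lemma \ref{l: vertical}(3), we may use the same submanifold $K_{k,l}$ for both. Thus the pairs $(k,l)$ for which $\Omega_{k,l}$ is not a product define a bijection between the non-product regions $N_k$ and the non-product regions $N'_l$. For such a pair, the core of $N_k$ is isotopic within $N_k$ to $K_{k,l}$, and the core of $N'_l$ is isotopic within $N'_l$ to $K_{k,l}$.

\medskip
\noindent
{\em Step 3. The isotopy.}

The bijection commutes with the deck transformations, so it descends to a bijection between the rigid summands of $D$ and $D'$. Shrink all of the cores slightly, so that the isotopies of Step 2 take place in the interiors of their regions. The regions of $\mathcal A$ have disjoint interiors in $E$. We can therefore move all of the cores of $D$ at once onto the images of the $K_{k,l}$. The same holds for the cores of $D'$. Performing the first isotopy and then the reverse of the second proves the Theorem.
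\end{proof}

\begin{proof}[Proof of Theorem \ref{t: summands}]
Use the bijection of Theorem \ref{t: cores}. Corresponding cores are isotopic as sutured manifolds, so their sutures form the same oriented link. This proves (1). Reflecting isotopic families of cores yields pairs related by an orientation-preserving homeomorphism that respects the orientations of the links. Lemma \ref{l: reflect} identifies these pairs with the links described in (2).
\end{proof}

\section{Proof of the flyping theorem.}
\label{s: flype}

We need two theorems about alternating links. Write $c(D)$ for the crossing number of a diagram $D$.

\begin{thm}[Kauffman, Murasugi, Thistlethwaite \cite{kauffman,murasugi87,thistlethwaite}]
\label{t: kmt}
If $D$ is a prime diagram, then the span of its Jones polynomial is at most $c(D)$, with equality if and only if $D$ is alternating. \qed
\end{thm}

\begin{thm}[Menasco--Thistlethwaite \cite{mt}]
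\label{t: mt}
Two prime alternating diagrams of the same oriented link are related by flypes. \qed
\end{thm}

We also use the standard observation that a homogeneous diagram is alternating if and only if adjacent summands have opposite signs. To see it, travel along a Seifert circle. We arrive at a crossing on its overstrand exactly when the crossing is positive and lies to the right, or is negative and lies to the left. We depart from it along the other strand. So the diagram alternates exactly when, along each Seifert circle, the sign of a crossing is determined by its side, with opposite sides carrying opposite signs.

\begin{proof}[Proof of Theorem \ref{t: flype}]
Flypes preserve the link type. Conversely, let $D$ and $D'$ be prime, admissible, positive diagrams of the same link, labeled so that $c(D') \le c(D)$.

Color the tree of domains of $D$ with two colors. Since $D$ is admissible, one color class consists entirely of rigid summands. Change all of the crossings in these summands to obtain a diagram $D_a$. Adjacent summands of $D_a$ have opposite signs, so $D_a$ is a prime alternating diagram.

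Change all of the crossings in the corresponding summands of $D'$ to obtain a prime diagram $D'_a$. By Theorem \ref{t: summands}, $D_a$ and $D'_a$ represent the same link. By Theorem \ref{t: kmt}, the span of its Jones polynomial equals $c(D)$ and is at most $c(D')$. Hence $c(D) = c(D')$, and $D'_a$ is alternating. Theorem \ref{t: mt} now provides a sequence of flypes from $D_a$ to $D'_a$.

A flype induces a bijection on crossings that preserves their signs. Consequently, if two oriented diagrams differ by a flype, then so do the diagrams obtained from them by making every crossing positive. Apply this to each step of the sequence. The result is a sequence of flypes from $D$ to $D'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c: tait}]
By Theorem \ref{t: summands}(1), corresponding summands are reduced alternating diagrams of the same link. They therefore have the same crossing number and writhe \cite[Theorem 1.2]{greene}. Summing over the summands gives the same conclusion for $D$ and $D'$.

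Since every summand of $D$ is rigid, we may change the crossings in a set of summands that makes $D$ alternating. Change the crossings in the corresponding summands of $D'$ as well. By Theorem \ref{t: summands}(2) and Theorem \ref{t: kmt}, we obtain two prime alternating diagrams of the same link. They are related by flypes by Theorem \ref{t: mt}, and they have the same projections as $D$ and $D'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{az} I.~Agol and Y.~Zhang, {\em Guts in sutured decompositions and the Thurston norm}, arXiv:2203.12095.

\bibitem{banks} J.~E.~Banks, {\em Minimal genus Seifert surfaces for alternating links}, arXiv:1106.3180.

\bibitem{cromwell} P.~R.~Cromwell, {\em Homogeneous links}, J. London Math. Soc. (2) 39 (1989), 535--552.

\bibitem{fkp} D.~Futer, E.~Kalfagianni, and J.~Purcell, {\em Guts of surfaces and the colored Jones polynomial}, Lecture Notes in Math. 2069, Springer, 2013.

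\bibitem{gabai} D.~Gabai, {\em The Murasugi sum is a natural geometric operation. II}, Contemp. Math. 44 (1985), 93--100.

\bibitem{gl} C.~McA.~Gordon and R.~A.~Litherland, {\em On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{greene} J.~E.~Greene, {\em Alternating links and definite surfaces}, with an appendix by A.~Juh\'asz and M.~Lackenby, Duke Math. J. 166 (2017), 2133--2151. Numbering follows arXiv:1511.06329.

\bibitem{hs} M.~Hirasawa and M.~Sakuma, {\em Minimal genus Seifert surfaces for alternating links}, KNOTS '96 (Tokyo), World Scientific, 1997, 383--394.

\bibitem{howie} J.~A.~Howie, {\em A characterisation of alternating knot exteriors}, Geom. Topol. 21 (2017), 2353--2371.

\bibitem{kauffman} L.~H.~Kauffman, {\em State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{kindred} T.~Kindred, {\em A geometric proof of the flyping theorem}, arXiv:2008.06490.

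\bibitem{lackenby} M.~Lackenby, {\em The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. (3) 88 (2004), 204--224.

\bibitem{mt} W.~Menasco and M.~Thistlethwaite, {\em The classification of alternating links}, Ann. of Math. (2) 138 (1993), 113--171.

\bibitem{murasugi60} K.~Murasugi, {\em On alternating knots}, Osaka Math. J. 12 (1960), 277--303.

\bibitem{murasugi87} K.~Murasugi, {\em Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.

\bibitem{op} B.~Ozbagci and P.~Popescu-Pampu, {\em Generalized plumbings and Murasugi sums}, Arnold Math. J. 2 (2016), 69--119.

\bibitem{qw} C.~V.~Quach Hongler and C.~Weber, {\em On the topological invariance of Murasugi special components of an alternating link}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 95--108.

\bibitem{st} M.~Scharlemann and A.~Thompson, {\em Finding disjoint Seifert surfaces}, Bull. London Math. Soc. 20 (1988), 61--64.

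\bibitem{thistlethwaite} M.~B.~Thistlethwaite, {\em A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.

\bibitem{waldhausen} F.~Waldhausen, {\em On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) 87 (1968), 56--88.

\end{thebibliography}

\end{document}
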